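# Almost everywhere convergence and a blowout threshold for the Newton–Raphson basins of the generalized Hill problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Newton–Raphson iteration for the equilibrium points of the generalized Hill problem with perturbation parameter $\epsilon>0$. The fate of almost every initial condition is determined for all $\epsilon\ge1$ except one threshold value $\epsilon_c>3/2$. In the classical Hill problem, $\epsilon=1$, almost every orbit converges or escapes. For $1<\epsilon<\epsilon_c$ the non-converging points form a nowhere dense set of positive area. For $\epsilon>\epsilon_c$ the method converges almost everywhere. For $0<\epsilon<1$ the four basins have dense union but lack the Wada property. The proofs rest on the fact that the iteration is two-to-one and expands area.

## 1. Introduction

Hill's problem is the limit of the restricted three-body problem that describes motion near the lighter primary. Its equilibrium points are a standard test case for the Newton–Raphson method. Their basins have been charted numerically in the presence of radiation and oblateness [1, 2], and by Zotos [3] for a generalized potential with a parameter $\epsilon$. That study found escaping orbits at $\epsilon=1$ and non-converging orbits for $\epsilon>1$, and it asked whether the basins are Wada. A finite grid cannot decide whether such orbits occupy positive area or fill an open set.

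Rigorous global results for real Newton maps of the plane are scarce. De Leo [4] surveys the one-dimensional theory, formulates planar conjectures and reports chaotic attractors numerically. Riddled basins and blowout bifurcations were introduced in [5] and [6], and Billings, Curry and Phipps [7] analyzed riddling in an explicit family of noninvertible planar maps. The transverse exponent used below comes from this literature, but it describes only a neighborhood of an invariant line.

For the rest of the plane we adapt Burguet's strategy [8] of following a curve until it has bounded geometry; see also [9]. His theorem concerns diffeomorphisms of compact surfaces, whereas our map is noninvertible and singular. We replace his smooth reparametrizations by holomorphic rescaling, in the spirit of Zalcman's lemma and Furstenberg's dyadic magnification.

Let $B$ be the set of initial conditions whose iterates $(x_n,y_n)$ are all defined and converge to an equilibrium point.

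**Theorem.** *There is a number $\epsilon_c\in(3/2,\infty)$, the unique zero of the integral (7) below, such that the following hold.*

- *(a) If $\epsilon\ne1$, then $B$ is open and dense. If $0<\epsilon<1$, the four basins do not have the Wada property.*
- *(b) If $\epsilon=1$, almost every point either lies in $B$ or satisfies $|y_n|\to\infty$ and $x_n/y_n\to0$.*
- *(c) If $1<\epsilon<\epsilon_c$, the complement of $B$ has positive area, and $x_n/y_n\to0$ for almost every point in it.*
- *(d) If $\epsilon>\epsilon_c$, almost every point lies in $B$.*

To our knowledge, none of these statements has been proved before. Section 2 establishes the basic properties of the iteration. Section 3 treats the neighborhood of the $y$-axis and defines $\epsilon_c$. The theorem is proved in Section 4, and Section 5 lists the conclusions and what remains open.

## 2. Description of the dynamical system

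### 2.1. The Newton–Raphson map

The potential is
$$V=\tfrac12(ax^2+by^2)+\frac1r,\qquad a=1+2\epsilon,\quad b=1-\epsilon .$$
Its equilibria are $L_{1,2}=(\pm a^{-1/3},0)$ and, for $\epsilon<1$, $L_{3,4}=(0,\pm b^{-1/3})$. All are nondegenerate.

Put $z=(x,y)$, $A=\operatorname{diag}(a,b)$, and
$$c=x^2/r^2,\qquad p=ar^3-1,\qquad q=br^3-1,\qquad D=cq(3+p)+(1-c)p(3+q).$$
If $H$ is the Hessian of $V$, the Newton image $w=N(z)$ solves $Hw=3z/r^3$. Hence $N(x,y)=3(qx,py)/D$.

With $\hat z=z/r$, write
$$w=r\,[(1-\xi)\hat z+\eta\hat z^\perp],\qquad \rho=|w|/r,\qquad Q=2\xi^2+\eta^2 .$$
Then $\xi=pq/D$, and the equation for $w$ becomes
$$(A-r^{-3})w=3r^{-3}\xi z. \tag{1}$$

Since $N$ commutes with reflections in the axes, it induces a map $F$ of the open quadrant. In the coordinates $v=\log r$, $\ell=\log|y/x|$,
$$F(v,\ell)=\Big(v+\log\rho,\ \ell+\log\Big|\frac pq\Big|\Big),\qquad \rho=\frac{3\sqrt{cq^2+(1-c)p^2}}{|D|}. \tag{2}$$
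This map is analytic off $\Sigma=\{pqD=0\}$. A subscript $k$ denotes evaluation at the $k$-th iterate, and $C$ denotes various large constants.

Take small trapping discs around the equilibria. When $\epsilon=1$, add the half-planes $|y|>\frac32a^{-1/3}$. Let $\Omega$ be the open set of points whose orbits enter these sets, so that $\Omega=B$ for $\epsilon\ne1$. Let $K$ be the set of points of the quadrant outside $\Omega$ whose orbits never meet $\Sigma$. The *itinerary* of a point of $K$ is the sequence of signs of $\xi_k$.

We shall use five elementary facts.

**(F1)** On the $x$-axis, $N(x)=3x/(a|x|^3+2)$ unless $q=0$, and these orbits converge to $L_{1,2}$. The $y$-axis behaves in the same way when $\epsilon<1$. The circles $p=0$ and $q=0$ map to the axes by $(r^2/x,0)$ and $(0,r^2/y)$. So all but countably many of their points lie in $\Omega$. If $\epsilon\ge1$, the second circle is absent and there are no exceptions in the open quadrant.

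**(F2)** In the disc $p<0$ we have $-\frac32<q<p<0$. Thus $D<0$, $\xi<0$, $\rho>1$, and $\ell$ decreases. Also $\rho\to\frac32$ as $r\to0$. Consequently a small sector at the origin around the positive $x$-axis lies in the basin of $L_1$.

**(F3)** For $\epsilon=1$ we have $D=2p-3car^3$. In the added half-planes this gives $|y_1|\ge1.3|y|$ and $|y_1/x_1|\ge2|y/x|$, so orbits there escape as in (b).

**(F4)** We have $\rho\ge3/\|r^3H\|\ge3/(ar^3+2)$. On $K$, the radius $r_1$ stays bounded as $r\to\infty$. For $\epsilon\ne1$ this holds because $H\to A$. For $\epsilon=1$, both $y$ and $y_1$ are bounded on $K$, so $|D|\sim ar^3$ and $x_1\to0$.

**(F5)** If $\epsilon\ge1$, then $\ell\ge-C-3v^+$ on $K$, and $\ell\ge-C$ if $\epsilon>1$. For bounded $r$ this follows from (F1) and (F2). For large $r$, apply the bounded case to the image and use (2).

### 2.2. Injectivity and expansion of area

**Lemma 1.** *Off $\Sigma$, the map $F$ is injective on each of the sets $\xi>0$ and $\xi<0$, and $J:=|\det F'|=Q/|\xi|$.*

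*Proof.* Put $t=1/r$ and $\hat w=w/|w|$. The numbers $\alpha=\hat w\cdot A\hat w$ and $\beta=|\hat w\times A\hat w|$ depend only on $\ell_1$. Let $\Delta=\sqrt{(\alpha-t^3)^2+\beta^2}$. By (1),
$$\hat z=\pm(A-t^3)\hat w/\Delta,\qquad |w|\Delta=3t^2|\xi|,$$
where $\pm$ is the sign of $\xi$. Substituting $\xi=1-t\,\hat z\cdot w$ gives
$$\pm\frac1{|w|}=f(t):=\frac{\Delta}{3t^2}+\frac{t(\alpha-t^3)}{\Delta},\qquad f'(t)=-\frac{2\Delta}{3t^3}-\frac{3t^3\beta^2}{\Delta^3}<0. \tag{3}$$
The function $f$ decreases from $+\infty$ to $-\infty$. So the image and the sign determine $t$, and then (2) determines $\ell$.

The change $(v,\ell)\mapsto(v,\ell_1)$ has Jacobian one. Using $|\eta|=t|w|\beta/\Delta$, we get $J=t|w||f'|=2|\xi|+\eta^2/|\xi|$. ∎

In particular, the points whose orbits meet $\Sigma$ form a null set.

**Lemma 2.** *There are $\lambda>1$, $\gamma>0$ and a function $0<\Phi\le Ce^{-\gamma|v|}$ on $K$, bounded below on bounded sets, such that*
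$$J\cdot\Phi\circ F\ \ge\ \lambda\max(1,\rho)^{\gamma/2}\,\Phi. \tag{4}$$

*Proof.* Let $\mathbf g=r^2\nabla V=(r^3A-1)\hat z$ and $m=\min(1,|\mathbf g|)$. Since $\mathbf g$ is small only near equilibria, $m$ is bounded below on $K$. Taking the scalar product of (1) with $z$ gives $\rho|\mathbf g|\ge3|\xi|$. Hence
$$Jm/m_1\ge G:=\frac{Q}{Mm_1},\qquad M=\max(|\xi|,\rho/3).$$
Equation (1) also gives $\mathbf g_1=(\rho^3-1)\hat w+3\xi\rho^2\hat z$, so $G$ depends only on $(\xi,\eta)$.

We claim that $G\ge1$, with equality only at $(-\frac12,0)$. If $Q>M$, then $G>1$. Suppose that $Q\le M$. Then $|\xi|\le\frac12$, since otherwise $Q>|\xi|$ and $3Q>1+|\xi|+\eta^2\ge\rho$. Next,
$$\rho^2=1-2\xi-\xi^2+Q\le\tfrac74+M,$$
which gives $\rho\le\frac32$ and $\eta^2\le M\le\frac12$. Expanding,
$$|\mathbf g_1|^2=\xi^4(3-2\xi)^2+\xi^2\eta^2\,[9\rho^2-2k(3-2\xi)]+k^2\eta^4,$$
where $k=\rho+(1-\xi)(1+2\xi)/(\rho+1-\xi)$. Here $\rho\le k\le\rho+\frac12+\xi\le2$, so the bracket is at most $9\rho^2-4\rho<16$. Therefore $|\mathbf g_1|\le2Q$ and $G\ge1/(2M)\ge1$. Equality requires $(\xi,\eta)=(\pm\frac12,0)$, and $G=2$ at $(\frac12,0)$. This proves the claim.

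We also have $\liminf G\ge\frac32$ at $(0,0)$, and $G\ge\rho/C$. So outside a small neighborhood of $(-\frac12,0)$,
$$G\ge(1+1/C)\max(1,\rho)^{1/C}.$$

By (F4), choose $R$ so large that $r\ge R/2$ implies $r_1\le R$ on $K$. Put $\chi=r$ for $r\le R$ and $\chi=r^{-3}$ for $r>R$, and set $\Phi=\chi^\gamma/m$. There are three cases.

- If $r>R$, then $\rho<1$ and $\chi_1/\chi\ge r/C\ge2$.
- If $r\le R$ and $(\xi,\eta)$ is in the small neighborhood, then $\chi_1/\chi=\rho>1.4$.
- Otherwise $\chi_1/\chi\ge\max(1,\rho)^{-3}/C$, and the stronger bound on $G$ applies.

For small $\gamma$, each case gives (4). ∎

### 2.3. Itineraries

For $\epsilon\ge1$, we measure closeness to the singularities by
$$L=1+v^++\log^+(1/|p|)+\log^+(1/|D|).$$

**Lemma 3.** *The points of $K$ with a given itinerary form a null set. If $\epsilon\ge1$, then $\sum_{k<n}L(z_k)=O(n)$ for almost every $z\in K$.*

*Proof.* Let $\omega=\Phi\,dv\,d\ell$, let $E\subset K$ be bounded, and let $T$ be large. Let $E_n$ consist of the points of $E$ with $|\ell_{k+1}-\ell_k|\le T(k+1)$ for all $k<n$. On this set $|\ell_n|\le C+Tn^2$. Since $F^n$ is at most $2^n$-to-one and expands $\omega$,
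$$\omega(E_n\setminus E_{n+1})\le C\,2^n\,T(n+1)^2e^{-T(n+1)/C}.$$
The sum of these bounds tends to zero as $T\to\infty$. We may therefore assume that $\omega(F^nE)=O(n^2)$.

If $E$ has a single itinerary, Lemmas 1 and 2 give $\omega(E)=O(n^2\lambda^{-n})$, so $E$ is null. In general they give
$$\int_E\prod_{k<n}\max(1,\rho_k)^{\gamma/2}\,d\omega=O(n^22^n).$$
By the Borel–Cantelli lemma, $\sum_{k<n}\log^+\rho_k=O(n)$ almost everywhere.

For $\epsilon\ge1$ we have $|q|\ge1$, and (F4) and (2) give
$$v_{k+1}^+\le C+\log^+\rho_k,\qquad \log^+\frac1{|p_k|}\le\ell_k-\ell_{k+1}+C+3v_k^+,\qquad \frac1{|D_k|}\le\frac{\rho_k}{\min(1,|p_k|)}.$$
Summing and using (F5) finishes the proof. ∎

**Lemma 4.** *Let $Z$ be a subset of the quadrant disjoint from $\Omega$. Suppose that $Z$ is a connected open set, or that $\epsilon\ge1$ and $Z$ is an analytic arc containing a point of $K$. Then $Z\subset K$, and all its points have the same itinerary.*

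*Proof.* It suffices to show that $Z$ misses $\Sigma$, because $F(Z)$ is then a set of the same kind. By (F1), $Z$ misses the circles.

Suppose $D$ vanishes at a point of $Z$. A small connected piece $Z'$ of $Z\setminus\Sigma$ adjacent to that point is mapped far from the origin, onto an unbounded set on which $\ell$ is bounded. For $\epsilon=1$ this set meets $\Omega$, a contradiction.

For $\epsilon\ne1$, the set $F^2(Z')$ is connected, lies in the disc $p<0$, and accumulates at the origin. Its iterates also accumulate there, and they cannot cross the circle by (F1). So they stay in the disc. Along such an orbit, (F2) forces $\rho_k\to1$ and $(\xi_k,\eta_k)\to0$. Then $\mathbf g_k\to0$ and the orbit enters $\Omega$, again a contradiction. ∎

## 3. Parametric evolution of the transverse exponent

In this section $\epsilon>1$. We rescale the plane so that $b=-1$ and
$$a=\kappa=\frac{1+2\epsilon}{\epsilon-1}\in(2,\infty).$$

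### 3.1. The invariant axis

By (3), the $y$-axis carries the map $g(t)=|2t^3-1|/(3t^2)$, which does not depend on $\kappa$. Each $\tau\ge0$ has two preimages $t_-\le2^{-1/3}\le t_+$. Put
$$T=\frac1{|g'|}=\frac{3t^3}{2(1+t^3)}.$$

In the coordinate $u=(1+t)^{-1/2}\in[0,1]$, the inverse branches have derivative of modulus $T\,[(1+g)/(1+t)]^{3/2}$. This is at most $\frac32(\frac34)^{3/2}<0.98$. On the branch $t_+$ the bound follows from $t/12+1/(3t^2)\ge\frac14$. On the branch $t_-$ it follows from $t^2(1+g)\le\frac23$.

Now $t^2f$ is analytic and nonzero at $t=0$, and $f/t$ is analytic and nonzero at $t=\infty$. So near the axis, (2) and (3) take the form
$$u_k=G_\pm(u_{k+1},\ell_{k+1}),\qquad \ell_{k+1}=\ell_k-\varphi(u_k),\qquad \varphi=\log\frac{1+t^3}{|\kappa-t^3|}. \tag{5}$$
The maps $G_\pm$ are analytic in $u\in[0,1]$ and in $e^{-2\ell}$ near $0$. They satisfy $1/C\le|\partial_uG_\pm|\le\theta<1$. The function $\varphi$ is bounded below and has one logarithmic singularity, at a point $u_*$.

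We use the standard theory of smooth expanding interval maps with full branches [10]. Such a map has bounded distortion and a unique absolutely continuous invariant probability $\mu$. This measure is ergodic and has a smooth positive density. The transfer operator converges to equilibrium uniformly and exponentially on Lipschitz functions. Writing $\mu=h(t)\,dt$, we have
$$h(\tau)=T(t_-)h(t_-)+T(t_+)h(t_+). \tag{6}$$
The transverse exponent is
$$\Lambda(\kappa)=\int_0^\infty\log\frac{1+t^3}{|\kappa-t^3|}\;h(t)\,dt. \tag{7}$$

**Proposition 5.** *The function $\Lambda$ is continuous and strictly decreasing on $[2,\infty)$, and $\Lambda(2)>0>\Lambda(8)$.*

We define $\epsilon_c$ as the parameter at which $\Lambda$ vanishes. Thus $\frac32<\epsilon_c<\infty$, and $\Lambda<0$ exactly when $1<\epsilon<\epsilon_c$.

*Proof. Step 1: shape of the density.* We claim that $\mathcal E=th'/h$ satisfies
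$$-\min(2,2t)\le\mathcal E(t)\le\min\Big(1,\ \frac9{7t^2}-1\Big). \tag{8}$$
The function $(1+t)^{-3/2}$ satisfies these bounds, and they express monotonicity properties that pass to limits. It is therefore enough to show that each term of (6) inherits them. The corresponding logarithmic derivative of such a term is
$$X=\nu\Big(\mathcal E+\frac3{1+t^3}\Big),\qquad \nu=\frac{2t^3-1}{2(1+t^3)},\qquad \frac{|\nu|}\tau=\frac{3t^2}{2(1+t^3)}<1 .$$

On the branch $t_+$ we have $0\le\nu<1$, so $X\ge-\min(2,2\tau)$. Also
$$X\le\nu(1-2\nu)+\frac{9\nu}{7t^2}<1,$$
because $\nu/t^2\le t/(1+t^3)<0.53$. Moreover $\tau^2(1+\nu-2\nu^2)=2\nu^2/t<0.7$, the maximum being attained where $2t^6-17t^3=1$. Since $\tau\le2t/3$, we get $\tau^2(X+1)<0.7+\frac47<\frac97$.

On the branch $t_-$ we have $-\frac12\le\nu\le0$, and the second factor of $X$ lies between $0$ and $1+3/(1+t^3)$. Hence $-2\le X\le0$ and $|X|/\tau\le3\cdot2^{-2/3}<2$. The remaining bound matters only for $\tau\ge1$, that is, for $t\le\frac12$. There
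$$-X\ge\tfrac12(1-3t^3)(3-3t^3-2t)\ge\tfrac32-t-6t^3+3t^4,\qquad \frac9{7\tau^2}\ge11t^4 .$$
So we need $\frac12-t\ge6t^3-14t^4$. This holds because the right side is below $\frac1{14}$ everywhere and is nonpositive for $t\ge\frac37$. This proves (8).

*Step 2: monotonicity.* Write $\kappa=k^3$ with $k\ge2^{1/3}$. By (8), $h(t)\ge h(k)t/k$ for $t<k$, and $h(t)<h(k)$ for $t>k$. Therefore
$$-\frac{d\Lambda}{dk}=3k^2\,\mathrm{PV}\!\int_0^\infty\frac{h\,dt}{k^3-t^3}>3h(k)\Big[\mathrm{PV}\!\int_0^\infty\frac{dt}{1-t^3}-\int_0^1\frac{dt}{1+t+t^2}\Big]=0,$$
since both integrals equal $\pi/(3\sqrt3)$.

*Step 3: $\kappa=8$.* Here $\varphi$ changes from negative to positive at $t_*=(7/2)^{1/3}$, and
$$\int_0^\infty\varphi\,dt=\frac\pi{\sqrt3}\,(2-\kappa^{1/3})=0.$$
As $h$ decreases beyond $\sqrt{9/7}$, it suffices to show that the minimum of $h$ on $[0,t_*]$ is attained at $t_*$.

By (6) and (8), the minimum cannot be attained at $\tau\in(0,\sqrt{9/7}\,]$ provided that
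$$T(t_-)+T(t_+)\min(1,t_*^2/t_+^2)>1 .$$
We check this in three ranges.

- For $t_+^3\le\frac54$, the sum increases from the value $1$, because $TT'$ is increasing there.
- For $\frac54\le t_+^3\le\frac72$, we have $T(t_+)\ge\frac56$ and $T(t_-)>\frac16$.
- In the remaining range, $t_+<1.85$ and $t_->0.478$, so the sum exceeds $0.872+0.147$.

The point $\tau=0$ is also excluded, because $h(0)=h(2^{-1/3})$. Hence $\Lambda(8)<0$.

*Step 4: $\kappa=2$.* Let $\bar t=t_+(1)\in(1.67,1.68)$. Since $t_-(1)=\frac12$, invariance gives $P:=\mu[0,\frac12]=\mu[1,\bar t\,]$. We have $\varphi\ge-\log2$ on the first interval and $\varphi\ge\log2$ on the second. Outside these intervals, $\varphi$ is negative only on $[\frac12,2^{-1/3}]$.

On that interval, (8) gives $h\le8Pt$, while $|\varphi|\le0.72(1-2t^3)$. So it contributes at least $-0.45P$.

For $1\le t\le1.51$, (8) gives
$$P\le h(t)\Big[t^2-t+\frac{\bar t^{\,2}-t^2}{2t}\Big]\le h(t).$$
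For $|t-2^{1/3}|\le\frac14$ we have $\varphi-\log2\ge-\log(4|t-2^{1/3}|)$, whose integral is $\frac12$. Thus $\Lambda(2)\ge0.05P>0$. ∎

### 3.2. Curves near the axis

Fix a compact interval $U\subset(0,1)$ and a bound on slopes. An *admissible graph* is a $C^1$ curve $\ell=\psi(u)$, $u\in U$, obeying this bound. Fix a small $\delta>0$ with $e^{4\delta}\theta<1$.

Let $\bar u_0,\dots,\bar u_n$ be an orbit of $g$ starting in the middle third of $U$. Let $G_\omega$ be the composition of inverse branches taking $\bar u_n$ to $\bar u_0$, and put
$$\bar\ell_k=\psi(\bar u_0)-\sum_{j<k}\varphi(\bar u_j).$$

**Lemma 6.** *Let $w_k>0$ have sufficiently small sum, with $e^{-\delta}\le w_{k+1}/w_k\le e^\delta$. Suppose that $e^{-\bar\ell_k}\le w_k^2$ for $k\le n$, and that $|\bar u_k-u_*|\ge w_k$ for $k<n$. Then each $u_n\in(0,1)$ with $|u_n-\bar u_n|\le w_n^4$ is the final $u$-coordinate of an orbit of $F$ that starts on the graph and uses the same branches. This orbit satisfies $|\ell_k-\bar\ell_k|\le1$, and along the graph $|du_0/du_n|\ge\frac12|G_\omega'(\bar u_n)|$.*

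*Proof.* Given numbers $\ell_k$ within $1$ of $\bar\ell_k$, solve the first equation of (5) backwards from $u_n$. This gives $|u_k-\bar u_k|\le Cw_k^4$. The new heights $\psi(u_0)-\sum_{j<k}\varphi(u_j)$ then differ from $\bar\ell_k$ by at most $C\sum w_j^3\le1$. Brouwer's fixed point theorem gives the orbit.

Differentiating (5) along the graph, induction on $k$ gives
$$\Big|\frac{d\ell_k}{du_k}\Big|\le\frac{C}{w_k},\qquad \frac{du_k}{du_{k+1}}=\partial_uG_\pm(\bar u_{k+1},\infty)\,\big(1+O(w_k^3)\big).$$
The first bound reproduces itself because $\theta e^\delta<1$. Multiplying the second over $k$ finishes the proof. ∎

Let $K^\infty=\{z\in K:\ell_n\to\infty\}$.

**Proposition 7.** *Suppose $\Lambda\ne0$. Every admissible graph with $\min\psi$ sufficiently large contains a set, of length bounded below independently of $\psi$, which lies in $K^\infty$ if $\Lambda<0$ and outside $K$ if $\Lambda>0$.*

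*Proof.* Take $\delta<|\Lambda|/10$.

*The case $\Lambda<0$.* By the ergodic theorem and the Borel–Cantelli lemma, there are a constant $M$ and a set $Y$ of positive length in the middle third of $U$ on which
$$\sum_{j<k}\varphi(\bar u_j)\le M-3\delta k,\qquad |\bar u_k-u_*|\ge e^{-M-\delta k}\qquad(k\ge0).$$
Lemma 6 applies for every $n$, with $w_k$ a small multiple of $e^{-\delta k}$. By change of variables on each branch, the points of the graph satisfying
$$\ell_k\ge\min\psi-M-1+3\delta k\quad\text{for all }k\le n$$
have length at least $|Y|/2$. These sets decrease with $n$, and their intersection lies in $K^\infty$.

*The case $\Lambda>0$.* Consider the Markov chain $\hat u_j$ that moves to one of the two preimages, with probabilities proportional to the terms of (6). A word $\omega$ has probability comparable to $|G_\omega'|$. Put $\varphi_j=\varphi(\hat u_j)$ and $S_n=\varphi_1+\dots+\varphi_n$. Uniformly in the starting point,
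$$\mathbb P(\varphi_n\ge j)\le C(e^{-j}+\theta^n),\qquad \mathbb P(S_n\le n\Lambda/4)\le Ce^{-n/C}. \tag{9}$$
The first bound follows from bounded distortion. For the second, truncate $\varphi$ from above to a Lipschitz function of mean greater than $\Lambda/2$. Its centered sums are a martingale with bounded increments plus a bounded term, so Azuma's inequality applies. By the Markov property, $S_n$ visits an interval of length $R\ge1$ at most $CR$ times on average.

Start at $\hat u_0=u_*$. Let $\hat u_1$ be a preimage that is not on the forward orbit of $u_*$; at most one of the two preimages is on it. All $\varphi_j$ with $j\ge1$ are then finite. By (9), with probability tending to one as $M\to\infty$,
$$S_j\ge2\delta j-M,\qquad \varphi_j\le\delta j+M\qquad(j\ge1). \tag{10}$$

Choose $n_0$ so that from any point the chain is in the middle third of $U$ after $n_0$ steps, with probability bounded below. For a level $X>0$, let $n_*$ be the first time at which $S_n>X$. We claim that
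$$\mathbb P\Big(\max_{n_*\le n\le n_*+n_0}\varphi_n\ge M\Big)\to0\quad\text{as }M\to\infty,\text{ uniformly in }X. \tag{11}$$

On this event, for large integer $M$, there is a pair $(n,j)$ with
$$n\le n_*+n_0,\qquad j\ge M,\qquad \varphi_n\ge j,\qquad S_n\ge X-j^3.$$
Choose one with $j$ maximal. The case $n\le j$ has small probability by (10). If $n>j$, none of $\varphi_{n-j+1},\dots,\varphi_n$ reaches $j+1$, since the last one to do so would give a pair with $j+1$. Hence $S_{n-j}\in[X-2j^3,X]$. By (9) and the bound on visits, this case has probability at most $C\sum_{j\ge M}j^3(e^{-j}+\theta^j)$. This proves (11).

Consequently, with probability bounded below, (10) holds and, at time $n=n_*+n_0$, the chain is in the middle third of $U$ with $|S_n-X|\le C$. Take $X=\min\psi-H_0$, where $H_0$ is a large constant. The reversed path satisfies Lemma 6, with $w_k$ a small multiple of $e^{-\delta(n-k)}$. It ends at $\bar u_n=u_*$, at height $\bar\ell_n\le H_0+C$.

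If $u_n\ne u_*$ lies in a sufficiently small fixed interval around $u_*$, then $\ell_{n+1}$ is negative and violates (F5). Each such word $\omega$ thus yields a set outside $K$ of length at least $|G_\omega'|/C$. Different words yield disjoint sets, because $n+1$ is the first time at which the height is negative. Summing over the words proves the proposition. ∎

## 4. The basins of attraction

If an open disc in the quadrant missed $\Omega$, Lemma 4 would give it a single itinerary, contrary to Lemma 3. So $\Omega$ is dense for every $\epsilon>0$. This is the first assertion of (a).

### 4.1. Case I: Four equilibrium points

Let $0<\epsilon<1$. Near $(0,a^{-1/3})$ the set $D=0$ is an analytic arc, on which
$$p=-\frac{3cq}{q+3(1-c)}.$$
Choose a point of this arc with $x>0$ very small. There $|y_1/x_1|=|py/(qx)|=O(x)$.

Nearby points off the arc are therefore mapped far away, almost along the $x$-axis, and the sign of $x_1$ changes across the arc. The next step preserves this sign, multiplies the slope by about $a/b$, and lands near the origin. By (F2), one side of the arc lies in the basin of $L_1$ and the other in that of $L_2$.

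The chosen boundary point thus has a neighborhood meeting only two of the four basins. This completes (a).

### 4.2. Case II: Two equilibrium points

Let $\epsilon\ge1$. By (2) and Lemma 1, the quantities $\|F'\|$, $\|(F')^{-1}\|$ and $\|F''\|$ are at most $e^{CL}$ on a ball of radius $e^{-CL}$ about each point off $\Sigma$. Also $|F(z)-z|\le CL$.

Call $z\in K$ *regular* if $L(z_n)=o(n)$, $|z_n|=O(n)$, and its derivative cocycle is forward Lyapunov regular. The last condition means that every vector has an exact exponent, and the two exponents $\chi_1\ge\chi_2$ add up to the growth rate of the determinant. By Lemma 2, $\chi_1+\chi_2\ge\log\lambda>0$.

**Lemma 8.** *Let $\Gamma$ be an analytic arc disjoint from $\Omega$. The regular points of $\Gamma$ at which the tangent has a positive exponent form a set of zero length.*

*Proof.* Suppose not. By Lemma 4, $\Gamma$ has a single itinerary. Pass to a subset $S$ of positive length, in an embedded subarc, on which either $\chi_2\le0$ or $\chi_2$ has a positive lower bound. Given a small $\delta>0$, we may also assume that the exponents vary by less than $\delta$ on $S$ and that all asymptotic estimates are uniform.

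For $z\in S$, choose a basis $e_1,e_2$ with exponents $\chi_1,\chi_2$, taking $e_1$ tangent to $\Gamma$ when $\chi_2\le0$. Use the vectors $e^{-k\chi_i}(F^k)'e_i$ as coordinate axes at $z_k$. By regularity, these coordinate changes and their inverses have norm $e^{o(k)}$.

For large $n$ and $k\le n$, the square of radius $e^{-\delta n}$ in these coordinates misses $\Sigma$. On it, the derivative of $F$ is within $e^{-\delta n/2}$ of $\operatorname{diag}(e^{\chi_1},e^{\chi_2})$. Let $\mathcal B(z)$ be the set of points that remain for $n$ steps in the concentric squares of radius $e^{-2\delta n}$, and put $\mathcal B=\bigcup_{z\in S}\mathcal B(z)$.

All points of $\mathcal B$ follow the same branches for $n$ steps, so $F^n$ is injective on $\mathcal B$. Its Jacobian there is $e^{(\chi_1+\chi_2+O(\delta))n}$, and its image has area $O(n^2)$. We contradict this in both cases.

If $\chi_2>0$, then $\mathcal B(z)$ contains a disc about $z$ of radius $e^{-(\chi_1+O(\delta))n}$. Since $S$ has positive length, $\mathcal B$ has area at least $e^{-(\chi_1+O(\delta))n}$. Its image then has area at least $e^{(\chi_2-O(\delta))n}$, which is impossible.

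If $\chi_2\le0$, the horizontal cone is invariant and expanded by $e^{\chi_1}(1+o(1/n))$ at each step. Take a horizontal segment across the middle half of the small square. Its successive images, trimmed to the squares, cross them completely and drift vertically by a negligible amount. Hence $\mathcal B(z)$ has area at least $e^{-(\chi_1+O(\delta))n}$.

If $\mathcal B(z)$ meets $\mathcal B(z')$, the orbit of $z'$ stays in the larger squares of $z$. As $z'-z$ lies in the horizontal cone, this forces $|z'-z|\le e^{-(\chi_1-O(\delta))n}$. So there are $e^{(\chi_1-O(\delta))n}$ disjoint sets $\mathcal B(z)$, and $\mathcal B$ has area at least $e^{-O(\delta)n}$. Its image again has exponentially large area. ∎

**Proposition 9.** *Put $K'=K\setminus K^\infty$ if $1<\epsilon<\epsilon_c$, and $K'=K$ if $\epsilon=1$ or $\epsilon>\epsilon_c$. Then $K'$ is null.*

*Proof.* Suppose not. By Lemma 3, there is a bounded set $E\subset K'$ of positive area on which $\sum_{k<n}L(z_k)\le Cn$ for all $n$.

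*Step 1: dyadic magnification.* Choose $z\in E$ at random, and choose at random the horizontal or vertical line through it in the $(v,\ell)$-plane. For a dyadic interval $I$ of this line, let $\pi_I:[-1,1]\to I$ be the affine parametrization.

Call $I$ *$n$-good* if, for every $k\le n$, the map $F^k\circ\pi_I$ is defined and extends holomorphically to $|\zeta|<3$, with derivative of norm at most $\frac1{10}$. Dyadic subintervals of $n$-good intervals are $n$-good. Let $I_n$ be the largest $n$-good interval containing $z$, and put
$$\Gamma_n=F^n\circ\pi_{I_n},\qquad s_n=\pi_{I_n}^{-1}(z),\qquad \mathbf t_n=\Gamma_n'(s_n),\qquad d_n=\log_2\frac{|I_n|}{|I_{n+1}|}.$$
Then
$$F'(z_n)\,\mathbf t_n=2^{d_n}\mathbf t_{n+1}. \tag{12}$$

By Lemma 2, for each $n$ one of the two directions is expanded by at least $\lambda^{n/2}/C$. Therefore $\mathbb E\sum_{k<n}d_k\ge n/C$ for large $n$. Discard the pairs of point and direction for which $|I_n|$ does not tend to zero, as they contribute only $o(n)$.

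By Lebesgue's density theorem, the expected proportion of $I_n$ not occupied by retained points of $E$ tends to zero. In particular, the conditional law of $s_n$ given $I_n$ is asymptotically uniform.

*Step 2: the intervals shrink with positive frequency.* By (2), $F$ is the identity plus linear combinations of the logarithms of $p$, $q$, $D$ and $cq^2+(1-c)p^2$, up to constants. Compose each of these four functions with $\Gamma_k$ and write $L=L(z_k)$. The result is holomorphic on $|\zeta|<3$, has modulus at most $e^{CL}$, and has modulus at least $e^{-CL}$ at $s_k$.

By Jensen's formula, the set $Z$ of their zeros in $|\zeta|\le2$ has at most $CL$ elements, counted with multiplicity. By the Borel–Carathéodory estimate [11, §3.9], each logarithmic derivative is at most $CL+\sum_{\zeta_j\in Z}|\zeta-\zeta_j|^{-1}$ in modulus for $|\zeta-s_k|\le\frac38$. Consequently
$$2^{d_k}\le\frac{CL}{\min(1,\operatorname{dist}(s_k,Z))}\le CL^2e^{Y},\qquad Y=\log^+\frac1{(1+\#Z)\operatorname{dist}(s_k,Z)} .$$
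The proportion of $I_k$ on which $Y>y$ is at most $Ce^{-y}$. The intervals $I_k$ on each line are disjoint and lie in a bounded set, so $\mathbb EY^2\le C$. Thus $\mathbb E\sum_{k<n}d_k^2\le Cn$. With Step 1 and the Cauchy–Schwarz inequality, this gives
$$\frac1n\sum_{k<n}\mathbb P(d_k>0)\ge\frac1C. \tag{13}$$

*Step 3: a stationary limit.* Regard $(\Gamma_k(0),\Gamma_k',s_k,d_k)$ as a point of a compact space. To do so, allow infinite values of $v$, $\ell$ and $d$, and give the bounded holomorphic maps $\Gamma_k'$ the locally uniform topology. Take a weak limit of the Cesàro averages of the laws of the shifted sequences.

We obtain a stationary process, for which we keep the same notation. It has the following properties.

- By (13), $\mathbb P(d_0>0)>0$.
- By Step 1, $s_0$ is uniform and independent of $(\Gamma_0(0),\Gamma_0')$.
- By Fatou's lemma, $\mathbb EL(z_0)$ and $\mathbb Ed_0^2$ are finite. So almost surely $v<\infty$ and $pD\ne0$, and (F5) gives $\ell>-\infty$.
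- The map $F$ and its derivative extend continuously to $v=-\infty$ and $\ell=\infty$ wherever $L$ is finite. Hence $z_{k+1}=F(z_k)$ and (12) still hold.

Suppose $d_0>0$ and $\Gamma_0'\equiv0$. The approximating maps then have derivatives tending uniformly to zero on the smaller disc belonging to $I_1$. This forces $d_j=0$ for every $j\ge1$, an event of probability zero by Poincaré recurrence.

Thus $\Gamma_0$ is almost surely nonconstant on $\{d_0>0\}$, and $\mathbf t_0\ne0$ there because $s_0$ is uniform. On this event the averages of $d_j$ have a positive limit, by the ergodic theorem. Recurrence of $|\mathbf t_n|$ and (12) now give
$$\limsup_{n\to\infty}\frac1n\log|(F^n)'(z_0)\,\mathbf t_0|>0 \tag{14}$$
with positive probability.

*Step 4: contradiction.* There are three possibilities on the event (14).

If $v_0=-\infty$, then $F'$ is the identity along the orbit, which contradicts (14).

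If both coordinates are finite, then almost surely $z_0\in K$, and it is regular by the theorems of Oseledets and Birkhoff. Since $s_0$ is uniform and $\Omega$ is open, almost every such arc $\Gamma_0([-1,1])$ misses $\Omega$. By Fubini's theorem, some such arc has a set of positive length of regular points satisfying (14). This contradicts Lemma 8.

It remains to consider $\ell_0=\infty$ with $v_0$ finite. For $\epsilon=1$ we then have $v_{k+1}=v_k+\log\frac32$, which contradicts recurrence. For $\epsilon>1$, the derivative at $\ell=\infty$ fixes the vector $\partial_\ell$, so (14) shows that $\mathbf t_0$ has a nonzero $v$-component.

The approximating arcs therefore contain admissible graphs over a fixed interval $U$, with a fixed slope bound and with heights tending to infinity. By Step 1 and the forward invariance of $K'$, they can be chosen so that the length of their part outside $K'$ tends to zero. This contradicts Proposition 7. ∎

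Proposition 9 and (F3) prove (b), (d) and the second assertion of (c). For $1<\epsilon<\epsilon_c$, apply Proposition 7 to the graphs $\ell=\text{const}$. Fubini's theorem shows that $K^\infty$ has positive area. The theorem is proved.

## 5. Discussion and conclusions

The main outcomes, and their relation to the numerical study [3], are as follows.

1. For no $\epsilon>0$ is there an attracting cycle other than the equilibrium points.
2. In the classical Hill problem, convergence and escape account for almost every initial condition.
3. For $1<\epsilon<\epsilon_c$, and in particular for $1<\epsilon\le3/2$, failure of the method has positive probability. The non-converging set is nevertheless nowhere dense, so it is riddled by the basins of $L_1$ and $L_2$.
4. For $\epsilon>\epsilon_c$ the non-converging set has zero area, although it still contains the $y$-axis.
5. The Wada question raised in [3] has a negative answer whenever there are four basins.

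Three questions remain open. We have not decided the case $\epsilon=\epsilon_c$. We have not proved a finite numerical upper bound for $\epsilon_c$, although the decline of the non-converging fraction and the anomalous iteration counts reported in [3] suggest a value near $3$. Finally, for $0<\epsilon<1$ we prove density of the basins but not full measure. In that range an arc can change its itinerary at the exceptional points in (F1), so the argument of Section 4.2 does not apply.
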